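# Impurity-induced polaritons in a one-dimensional chain with spatial dispersion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The localization length and the density of states of light in a disordered dipole chain are found with the interaction between the dipoles retained. The interaction, the strength of the impurities and their concentration are arbitrary. We prove that in the long-wave limit the inverse localization length of the lossless chain, averaged over any frequency interval, equals the macroscopic extinction coefficient. Outside the spectrum of the bare phonons we obtain a closed formula with an error bound that is uniform across the boundary of the impurity band.

## I. Introduction

Light cannot propagate in a polar crystal at frequencies between the two polariton branches, but impurities can open a pass band in this gap. The band was observed in simulations of a dipole chain [2]. Yamilov, Deych and Lisyansky [1] then calculated its density of states (DOS) and Lyapunov exponent (LE) using two approximations. They dropped the direct interaction between dipoles, which causes spatial dispersion, so that the transfer matrices became $2\times2$ instead of $4\times4$. They also replaced the average of a logarithm by the logarithm of a microcanonical average [3].

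The second approximation can be avoided by known methods. Without dispersion the chain is a weakly disordered Anderson model near its band edge. Halperin [4] solved the white-noise model, Derrida and Gardner [5] showed that it describes such an edge, and Sadel and Schulz-Baldes [6] gave proofs, including for correlated potentials.

The first approximation is harder to remove. Dispersion adds a phonon channel in which the disorder is not weak. Moreover, the localization of light is governed by the smaller of two LEs, while the Thouless relation gives only their sum. Perturbation theory for several channels [7] and the theory of hybrid particles [8] assume weak disorder. For emitters that do not interact directly, the averaged Green function has been used to estimate the decay length of polaritons [9]. A link between localization and extinction is then expected from Lloyd's model [10], because the polarizabilities of a broadened line have Cauchy tails. We know of no result for the smaller LE with both dispersion and strong disorder.

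In this paper we remove both approximations. Result 1 gives the leading order of the LE and the DOS over the whole frequency axis, and yields the boundaries of the impurity band for any dispersion. Result 2 gives the localization length in the transparent regions outside the phonon spectrum, where the leading order vanishes. It contains the in-band formulas of Ref. [1] as the case of zero dispersion.

## II. The model and the method of calculations

### 1. The model

Let $a$ be the lattice spacing, $z=\omega^2$, $k=\omega/c$ and $\epsilon=ka$. After rescaling the dipole moments $P_n$ and integrating the wave equation between the sites, the equations of Ref. [1] become

$$W_nP_n+\Phi(P_{n+1}+P_{n-1})=E_n,\qquad W_n=\Omega_n^2-z, \tag{1}$$

$$2\cos\epsilon\,E_n-E_{n+1}-E_{n-1}=bP_n,\qquad b=d^2\epsilon\sin\epsilon . \tag{2}$$

Here $\Phi$ is the interaction between dipoles and $d^2$ is the oscillator strength. We abbreviate these equations as $(H-z)P=E$ and $KE=bP$, and put $G=(H-z)^{-1}$. A subscript $L$ denotes restriction to $L$ sites.

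The $\Omega_n^2$ are independent, identically distributed, bounded and not constant. In the binary chain $\Omega_n=\Omega_1$ with probability $p$, and $\Omega_n=\Omega_0$ otherwise. The phonon spectrum $\Sigma$, that is, the spectrum of $H$, is the support of $\Omega_n^2$ widened by $2|\Phi|$ on each side. We assume $\Sigma\subset(0,\infty)$.

The long-wave limit is $h=a/c\to0$ with $d$, $\Phi$ and the distribution fixed, so that $\epsilon=h\sqrt z$. We write $z=x+iy$. The letters $C$ and $\nu$ denote positive constants independent of $h$.

The transfer matrices of Eqs. (1) and (2) have LEs $\pm\Lambda_1,\pm\Lambda_2$ per site, with $\Lambda_1\ge\Lambda_2\ge0$. The inverse localization length of light is $\lambda=\Lambda_2/a$. The LE of the bare phonons is $\Lambda_{\rm ph}$.

For small $\epsilon$ the symmetric matrix

$$\begin{pmatrix}H_L-x&-1\\-1&K_L/b\end{pmatrix} \tag{3}$$

decreases with $x$ and is positive as $x\to0$. Its negative eigenvalues therefore count the modes below $\omega$. By Sylvester's law, subtracting the number of bare phonon modes leaves the number of negative eigenvalues of $K_L-bG_L$. We denote this number per unit length by $N(\omega)$. Outside $\Sigma$ the DOS is $dN/d\omega$.

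Finally, let $u=G\mathbf 1$ be the response of the dipoles to a uniform field, and put

$$\gamma(z)=1+d^2\langle u_0\rangle,\qquad \sigma^2(x)=d^4\sum_n{\rm Cov}(u_0,u_n)\quad(x\notin\Sigma). \tag{4}$$

The function $\gamma$ is the exact dielectric function of the disordered chain. The average $\langle u_0\rangle$ is the Stieltjes transform of a probability measure on $\Sigma$. Hence $\sqrt\gamma$ takes values in the first quadrant, and it has boundary values almost everywhere and in $L^1_{\rm loc}$.

### 2. Elimination of the fast solution

Put $X_n=(E_n,E_n-E_{n-1})$, $e=(0,1)$ and $\mu=2-2\cos\epsilon$. Equation (2) reads

$$X_{n+1}=R(X_n-bP_ne),\qquad R=\begin{pmatrix}1-\mu&1\\-\mu&1\end{pmatrix}.$$

For any two solutions the skew form

$$X_n\wedge X_n'+b\Phi(P_nP'_{n-1}-P_{n-1}P_n') \tag{5}$$

is independent of $n$, where $\wedge$ denotes the determinant of two vectors.

We call the solution $(P^*,X^*)$ with $P_1=1$ and $P_0=E_0=E_1=0$ the fast solution. Define $\delta_n$ and $\eta_n=(\alpha_n,\beta_n)$ by $\delta_n=-\Phi P^*_{n+1}/P^*_n$ and $X_n^*=bP_n^*(e-\eta_n)$. Then $\delta_1=W_1$, $\eta_1=e$, and

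$$\delta_n=W_n-\frac{\Phi^2}{\delta_{n-1}}+b\alpha_n,\qquad \eta_{n+1}=e-\frac{\Phi}{\delta_n}R\eta_n . \tag{6}$$

Consider the solutions skew-orthogonal to the fast one, modulo the fast one. At site $n$ choose the representative with $P_n=0$, and let $X_n$ denote its field data. Orthogonality gives $\Phi P_{n-1}=E_n-X_n\wedge\eta_n$, so Eq. (1) gives $\Phi P_{n+1}=X_n\wedge\eta_n$. Subtracting the multiple of the fast solution that cancels $P_{n+1}$, we obtain the exact $2\times2$ recursion

$$X_{n+1}=R\Big[X_n-\frac b{\delta_n}(X_n\wedge\eta_n)\,\eta_n\Big]. \tag{7}$$

At $\Phi=0$ this is the recursion of Ref. [1].

We use Eq. (7) for $x$ in a compact set disjoint from $\Sigma$, where $|W_n|\ge2|\Phi|+\nu$. Choose a norm in which $\|R\|$ is close to 1. For small $\epsilon$, induction shows that $|\delta_n|\ge|\Phi|+\nu/2$ and that $\eta_n$ is bounded. Both recursions in Eq. (6) are then contractions. Thus $\delta_n$ and $\eta_n$ differ by $O(\epsilon^2)$ from their values at $\epsilon=0$, and the latter depend on sites before $n-j$ only through terms $O(e^{-\nu j})$.

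The growth rate of the fast solution is bounded away from zero, while that of Eq. (7) is $O(\epsilon)$. Therefore $\Lambda_2$ is the LE of Eq. (7).

At $\epsilon=0$, Eq. (6) is Gaussian elimination for $H_L-x$, which gives

$$d^2\,\mathbf 1\cdot G_L\mathbf 1=\sum_{n\le L}\chi_n,\qquad \chi_n=d^2\beta_n^2/\delta_n . \tag{8}$$

The stationary mean of $\chi_n$ is consequently $\gamma-1$, and its covariances sum to $\sigma^2$.

Equation (7) also determines $N$. Start it from $X_1=(1,1)$, which corresponds to $E_0=P_0=0$. The first component of $X_{L+1}$ is then $\det(K_L-bG_L)$ times a positive factor. Treat $\mu$ as a free parameter and increase it from $-C\epsilon^2$, where $K_L-bG_L>0$ for every $L$. Green's identity gives $X_{L+1}\wedge\partial_\mu X_{L+1}=-\sum E_n^2<0$. So $X_{L+1}$ turns monotonically clockwise, and each half-turn adds one negative eigenvalue. As in Sturm's theory, the mean rotation angle of $X_n$ per site is $-\pi aN$.

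## III. The Lyapunov exponent and the density of states

### 1. The long-wave limit at arbitrary frequencies

**Result 1.** *Let $\Phi\ne0$. For every compact interval $J\subset(0,\infty)$,*

$$\lim_{a\to0}\int_J\frac{\lambda-i\pi N}{k}\,dx=-i\int_J\sqrt{\gamma(x+i0)}\,dx . \tag{9}$$

*On the set where $\gamma(x+i0)$ is real no averaging is needed: there $\lambda/k\to{\rm Im}\sqrt\gamma$ in measure.*

The interval $J$ may overlap $\Sigma$. We first show that the field hardly changes the larger exponent, and then calculate the sum of the two.

*The larger exponent.* We claim that

$$\int_J|\Lambda_1-\Lambda_{\rm ph}|\,dx\le Ch^2\ln^5(1/h). \tag{10}$$

Let $T_n$ be the product of $n$ transfer matrices. At $\epsilon=0$ the field evolves freely and drives the dipoles. The exponents are then $\pm\Lambda_{\rm ph},0,0$, with $\Lambda_{\rm ph}>0$ by Furstenberg's theorem [11].

A nonzero subspace invariant under all these matrices contains a vector with $P_n\neq0$, because $P\equiv0$ forces $E\equiv0$. The difference of its images for two values of $\Omega_n$ is a pure phonon vector, which grows at the rate $\Lambda_{\rm ph}$. So no invariant subspace has a smaller growth rate. By the theorem of Furstenberg and Kifer [12], every stationary measure on directions then has exponent $\Lambda_{\rm ph}$. By compactness, $n^{-1}\langle\ln|T_nv|\rangle\to\Lambda_{\rm ph}$ uniformly over unit vectors $v$.

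We now use Le Page's contraction argument [11]. Under $T_n$, the sine of the angle between unit vectors $v$ and $v'$ is multiplied by at most $\|\wedge^2T_n\|/(|T_nv||T_nv'|)$. For some fixed $n$, the mean logarithm of this factor is below $-1$ for all $v,v'$. The mean of a small power of the factor is therefore uniformly below 1, and this persists for nearby $x$ and small $\epsilon$. Iteration shows that the direction forgets its initial value exponentially. Uniformly for $x\in J$ and small $\epsilon$, including $\epsilon=0$,

$$\Lambda_1=\langle\ln|T_{n+1}v|-\ln|T_nv|\rangle+O(e^{-\nu n}). \tag{11}$$

Take for $v$ the initial data of the fast solution. Equation (2) gives $E=BP$, where $B$ is strictly lower triangular and $\|B\|\le Cn^2\epsilon^2$ on the first $n+1$ sites. If $e_n$ is the last coordinate vector, Eq. (1) gives

$$P_{n+1}=(-\Phi)^{-n}\det(H_n-x-B),\qquad (P_1,\dots,P_n)=-\Phi P_{n+1}(H_n-x-B)^{-1}e_n .$$

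Let $r$ be the distance from $x$ to the eigenvalues of $H_{n-1}$ and $H_n$, and suppose $r\ge Cn^3\epsilon^2$. Then $P_n$ and $P_{n+1}$ differ from their values at $\epsilon=0$ by a relative amount $O(n^3\epsilon^2/r)$. The fields $E_n$ and $E_{n+1}$ are smaller than $P_{n+1}$ by the same factor. Hence $\ln|T_nv|$ changes by $O(n^3\epsilon^2/r)$. For smaller $r$ it changes by $O(n)$. There are fewer than $2n$ eigenvalues, so integration over $x$ with $n=C\ln(1/h)$ in Eq. (11) proves Eq. (10).

*The sum of the exponents.* Let $x$ lie in a neighborhood of $J$, and let $0<y\le1$. For small $h$ we have ${\rm Im}\,K\le-\nu h^2y$. We also have ${\rm Im}(bG)\ge0$, because $H>0$. Denoting the averaged trace per site by $\tau$, we can therefore define the analytic function

$$w(z)=\tau\ln(K-bG),\qquad -\pi<{\rm Im}\,w<0 .$$

The minor of $T_L$ that takes $(P_1,E_1)$ to $(P_{L+1},E_{L+1})$ equals $(-\Phi)^{-L}\det(H_L-z)\det(K_L-bG_L)$. Every other $2\times2$ minor is this one times a polynomial in the corner elements of the inverse of the matrix (3). That inverse is bounded uniformly in $L$. We obtain the Thouless relation

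$${\rm Re}\,w=\Lambda_1+\Lambda_2-\Lambda_{\rm ph}. \tag{12}$$

Put $\bar u=\langle u_0\rangle$, $V=G-\bar u$, $g_\theta=b(K-b\bar u-\theta bV)^{-1}$ and $g=g_0$. For $0\le\theta\le1$ the norms of $g_\theta$ and $V$ are at most $C/y$. The operator $g$ is a convolution whose symbol satisfies $|\hat g(q)|\le Cy^{-2}(1+q^2/h^2)^{-1}$. In particular, $\tau|g|\le Chy^{-2}$.

For the homogeneous medium,

$$w_0=\tau\ln(K-b\bar u)={\rm arccosh}(\cos\epsilon-b\bar u/2),$$

so $w_0/h\to-i\sqrt z\sqrt\gamma$ and $|w_0|\le Chy^{-1/2}$. Differentiation in $\theta$ gives $w-w_0=-\int_0^1\tau(g_\theta V)\,d\theta$. Since $g_\theta=(1+\theta g_\theta V)g$, it follows that $|w|\le Chy^{-5}$, and that

$$\tau(g_\theta V)=\tau(gV)+\theta\,\tau\big[(1+\theta g_\theta V)\,gVg\,V\big]. \tag{13}$$

We show that both terms are $o(h)$ at fixed $y$. Let $v_q(n)=\sum_jV_{nj}e^{iq(j-n)}$. Since $G_{nj}$ decays exponentially, this stationary sequence tends uniformly to $u_n-\bar u$ as $q\to0$. Therefore

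$$\tau(gV)=\int\hat g(q)\,\langle v_q\rangle\,\frac{dq}{2\pi}=o(h).$$

For the second term, let $m_q$ be the spectral measure of the sequence $v_q$. The Schwarz inequality gives

$$(\tau|gVg|)^2\le\tau|g|\int\frac{dq}{2\pi}\,|\hat g(q)|^2\int|\hat g(q+q')|\,m_q(dq').$$

For $q=O(h)$, the measure $m_q$ tends to $m_0$ in total variation. By ergodicity $m_0$ has no atom at zero, while $\hat g(q+q')\to0$ for $q'\ne0$. So the inner integral tends to zero, and $\tau|gVg|=o(h)$ by dominated convergence. We conclude that $w/h\to-i\sqrt z\sqrt\gamma$ for $y>0$.

*Passage to the real axis.* The functions $\Lambda_1+\Lambda_2$ and $\Lambda_{\rm ph}$ are subharmonic in $z$ [13]. Their restrictions to horizontal lines therefore converge in $L^1_{\rm loc}$ to their restrictions to the real axis. For a finite chain, the phase of $\det(K_L-bG_L)$ is a bounded harmonic function whose boundary value is $-\pi$ times the number of negative eigenvalues. Letting $L\to\infty$, we find

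$$w(x+i0)=a(\lambda-i\pi N)+\Lambda_1-\Lambda_{\rm ph}.$$

If analytic functions are bounded by a fixed power of $1/y$ and converge pointwise, their boundary values converge as distributions. Together with Eq. (10), this proves Eq. (9) with any smooth weight inserted. Since $\lambda$ and $N$ are nonnegative, the weight can be replaced by the indicator of $J$.

It remains to treat the set where $\gamma$ is real. The measures $(\lambda/k)\,dx$ converge weakly to a measure that vanishes on $\{\gamma>0\}$. Their mass on any closed subset of this set tends to zero, which gives convergence in measure there.

On $\{\gamma<0\}$ consider $(w+ih)/(w-ih)$. These functions are bounded by 1 and converge weakly on the real axis. Their limit has modulus 1 on this set, so there the convergence is strong in $L^2$. With Eq. (10), this completes the proof.

Result 1 says that $\lambda$ equals the macroscopic extinction coefficient $k\,{\rm Im}\sqrt\gamma$, although the chain has no losses. Where ${\rm Im}\,\gamma>0$, the averaged $\lambda$ is of order $k$ even if ${\rm Re}\,\gamma$ is positive. The expansion $\sqrt\gamma\simeq1-d^2/2z$ at large $z$ also gives a sum rule. For $J$ containing $\Sigma$ and the polariton gap, $\int_J(\lambda/k)\,dx\to\pi d^2/2$, whatever the disorder and the dispersion.

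For the binary chain with sufficiently weak dispersion, the second statement of Result 1 covers almost all frequencies. Indeed, the phonon DOS is then singular [14]. The spectral measures of $\langle G_{0n}\rangle$ are absolutely continuous with respect to this DOS, and their total variations decay exponentially in $n$ [15]. Their sum is thus singular, so $\gamma(x+i0)$ is real almost everywhere.

### 2. Boundaries of the impurity band

Consider the binary chain with $\Delta=\Omega_1^2-\Omega_0^2>0$, and put $Q=\sqrt{\Delta^2+4\Phi^2}$. A single impurity has a local phonon at $x_0=\Omega_0^2+Q$. We assume that it lies in the polariton gap of the host, which means $Q-2\Phi<d^2$.

Let $z=x_0+p\zeta$ with ${\rm Im}\,\zeta>0$, and let $p\to0$. Denote the indicator of an impurity by $c_n$, and put $u^0=(\Omega_0^2+2\Phi-z)^{-1}$. Averaging the equation $(H-z)u=1$, and then its product with the complex conjugate of $u$, gives

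$$\langle u_0\rangle=u^0(1-\Delta\langle c_0u_0\rangle),\qquad {\rm Im}\langle u_0\rangle=p\,{\rm Im}\,\zeta\;\langle|u_0|^2\rangle .$$

Since $|\langle c_0u_0\rangle|\le(p\langle|u_0|^2\rangle)^{1/2}$, these identities imply $\langle|u_0|^2\rangle\le C/p$.

Take $\ell=C\ln(1/p)$. By the Schwarz inequality, impurities with another impurity within distance $\ell$ contribute $O(\sqrt{p\ell})$ to $\langle c_0u_0\rangle$. For an isolated impurity at the origin,

$$(1+\Delta G^0_0)u_0=u^0-\Delta\sum_{|n|>\ell}G_n^0c_nu_n ,$$

where $G^0_n$ is the Green function of the host. It decays exponentially, so the sum contributes $o(p)$ on average. Also $1+\Delta G_0^0\simeq pQ\zeta/\Delta^2$. Hence $\langle c_0u_0\rangle\to u^0\Delta^2/(Q\zeta)$, and

$$\gamma\to\Big(\frac{d^2}{Q-2\Phi}-1\Big)\Big(-\frac{\zeta_0}{\zeta}-1\Big),\qquad \zeta_0=\frac{d^2\Delta\,(Q+2\Phi)}{Q\,(d^2-Q+2\Phi)} . \tag{14}$$

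Because $\sqrt\gamma$ stays in a quadrant, its boundary values converge weakly in $\zeta$. By Result 1, in the limit $a\to0$ followed by $p\to0$, the impurity band is

$$x_0-p\zeta_0<\omega^2<x_0 . \tag{15}$$

Inside it the averaged $\lambda/k$ vanishes and the averaged $N$ is $k\sqrt\gamma/\pi$, with $\gamma$ given by Eq. (14). At $\Phi=0$ the width becomes $pd^2\Delta/(d^2-\Delta)$, the value found in Ref. [1]. Equation (15) holds for dispersion of any strength.

### 3. The solution inside the band and in the vicinity of its boundary

**Result 2.** *Let $x$ range over a compact subset of $(0,\infty)$ disjoint from $\Sigma$. Then $\sigma^2>0$. Define, in terms of Airy functions,*

$$\tilde\lambda=\frac1a\Big(\frac{\sigma^2\epsilon^4}2\Big)^{1/3}\frac{{\rm Bi}'(Y)+i{\rm Ai}'(Y)}{{\rm Bi}(Y)+i{\rm Ai}(Y)},\qquad Y=-\gamma\Big(\frac2{\sigma^2\epsilon}\Big)^{2/3}. \tag{16}$$

*Uniformly in $x$, for small $\epsilon$,*

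$$|\lambda-i\pi N-\tilde\lambda|\le C\,{\rm Re}\,\tilde\lambda\,\big(a\,{\rm Re}\,\tilde\lambda\big)^{1/2}\ln^2(1/\epsilon). \tag{17}$$

The function in Eq. (16) is Halperin's [4], and for $\Phi=0$ its role at a band edge is known [5, 6]. The new statement is that it gives the smaller exponent of the dispersive chain, with the exact parameters (4).

*Positivity of $\sigma^2$.* As a function of a single $W_n$, the sum $\mathbf 1\cdot G_L\mathbf 1$ equals ${\rm const}+A^2/(W_n+S)$. Here $A$ and $S$ do not depend on $W_n$, $|S|\le2|\Phi|$, and $u_n=A/(W_n+S)$. Thus $W_n+S$ has the sign of $W_n$. Moreover $\langle A^2\rangle\ge\nu$, since $(H-x)u=1$ prevents three consecutive $u_n$ from being small.

It follows that the mean of the sum conditioned on $W_n$ is an injective function of $W_n$, with variance at least $\nu$. The centered conditional means are orthogonal projections of the sum, so its variance is at least $\nu L$.

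*Form of the transfer matrix.* Put

$$\kappa=\max\{\epsilon|\gamma|^{1/2},(\sigma^2\epsilon^4)^{1/3}\},\qquad t=\epsilon^2/\kappa,\qquad \hat\gamma=\epsilon^2\gamma/\kappa^2,\qquad D=\sigma^2t^2/\kappa .$$

Then $\max(|\hat\gamma|,D)=1$, $\kappa\le Ct$ and $t\le C\epsilon^{2/3}$. Divide the second component of $X$ by $\kappa$, and write $X=(E,F)$. Let

$$\mathsf U=F\partial_E,\qquad \mathsf N=E\partial_F,\qquad \mathsf Z=E\partial_E-F\partial_F,\qquad \mathsf A=\mathsf U-\hat\gamma\mathsf N,$$

and use the same letters for the matrices of these linear vector fields. The matrix of Eq. (7) is

$$e^{\kappa\mathsf U}e^{-\mu\mathsf N/\kappa}\exp\Big[-\frac b{\delta_n}\big(\kappa^{-1}\beta_n^2\mathsf N+\alpha_n\beta_n\mathsf Z-\kappa\alpha_n^2\mathsf U\big)\Big].$$

Replace $\delta_n$ and $\eta_n$ by their values at $\epsilon=0$, and separate the stationary means. Since $\epsilon^2=\kappa t$, the Baker–Campbell–Hausdorff formula gives

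$$e^{\kappa(\mathsf A+s_0\mathsf Z)}\exp(-t\xi_n\mathsf N+\kappa t\,\xi_n'\mathsf Z)+O(t^3). \tag{18}$$

Here $s_0=O(t)$ is nonrandom, $\xi_n=\chi_n-(\gamma-1)$, and $\xi'_n$ is also bounded and centered. Conjugation by $e^{s_0\mathsf N}$ turns $\mathsf A+s_0\mathsf Z$ into $\mathsf A+s_0^2\mathsf N$, and changes the second factor by $O(t^3)$. We may therefore set $s_0=0$.

*A test function.* We use the perturbed test function method [16], with Halperin's Fourier solution. Let

$$\varphi(s)={\rm const}\cdot{\rm Ai}\big[(2/D)^{2/3}e^{-i\pi/3}(\hat\gamma+iDs/2)\big],\qquad\varphi(0)=1 .$$

Then $\varphi''=(\hat\gamma+iDs/2)\varphi$. The identity ${\rm Ai}(e^{2\pi i/3}Y)\propto{\rm Bi}(Y)+i{\rm Ai}(Y)$ gives $i\kappa\varphi'(0)=a\tilde\lambda$.

For $s\ge0$ the phase of the argument of Ai stays in $[-\pi/3,2\pi/3]$. In this sector Ai has no zeros and its asymptotic form is uniform. Therefore

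$$|\varphi(s)|\le C\exp\Big(-\int_0^s{\rm Re}\sqrt{\hat\gamma+iDs'/2}\;ds'\Big).$$

Put $\varrho=1$ if $\gamma\ge0$, and $\varrho=\sqrt D$ if $\gamma<0$. The same asymptotics and the differential equation give

$$|\varphi^{(j)}(s)|\le C_je^{-\nu\varrho s}. \tag{19}$$

Let $\vartheta=t/\varrho$. The function ${\rm Ai}^2+{\rm Bi}^2$ has a positive derivative. Together with its asymptotics, this shows that $a\,{\rm Re}\,\tilde\lambda$ lies between two constant multiples of $\vartheta^2$. In particular, $\vartheta\le C\epsilon^{1/2}$.

For $E>0$ define

$$\Psi(E,F)=\int_0^\infty\big[e^{-s}-\varphi(sE)e^{-isF}\big]\frac{ds}s .$$

Then $\Psi(rX)=\Psi(X)+\ln r$ for $r>0$. One integration by parts gives

$$\kappa\,\mathsf A\Psi+\tfrac12\sigma^2t^2\,\mathsf N^2\Psi=a\tilde\lambda . \tag{20}$$

By Eq. (19), $|\partial_F^j\Psi|\le C\varrho^{-j}$ on the line $E=1$. On the lines $F=\pm1$, integrating by parts $j$ times gives

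$$\partial_E^j\Psi=-(\mp i)^j\Big[(j-1)!\,\varphi^{(j)}(0)+\int_0^\infty\big(s^{j-1}\varphi^{(j)}\big)^{(j)}e^{\mp is/E}\,ds\Big].$$

This is also $O(\varrho^{-j})$, and the integral vanishes as $E\to0$. At $E=0$ we have $\Psi=\ln(iF)$. Hence $\Psi$ continues smoothly around the origin, gaining $i\pi$ in each counterclockwise half-turn. It differs from $\ln|X|+i\arg X$ by a bounded function. Its derivatives of order $j\ge1$ along linear vector fields are $O(\varrho^{-j})$.

*Averaging.* Apply Taylor's formula to the second factor in Eq. (18), and Eq. (20) along the flow of the first. With derivatives evaluated at $X_n$, we get

$$\Psi(X_{n+1})-\Psi(X_n)=a\tilde\lambda-t\xi_n\mathsf N\Psi+\kappa t\,\xi'_n\mathsf Z\Psi+\tfrac12t^2(\xi_n^2-\sigma^2)\mathsf N^2\Psi+O(\vartheta^3). \tag{21}$$

Take $\ell=C\ln(1/\epsilon)$ and condition on the sites before $n-\ell$, which determine $X_{n-\ell}$. Up to an arbitrarily high power of $\epsilon$, the conditional means of $\xi_n$ and $\xi_n'$ vanish. To the same accuracy, the conditional mean of $\xi_n\xi_{n-j}$ is the stationary covariance $\Gamma_j$, for $0\le j\le\ell$.

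In the two terms of Eq. (21) that contain $\mathsf Z\Psi$ and $\mathsf N^2\Psi$, replacing $X_n$ by $X_{n-\ell}$ costs $O(\ell\vartheta^3)$. In the remaining random term we use

$$\mathsf N\Psi(X_n)=\Big[\mathsf N\Psi+\ell\kappa\,\mathsf A\mathsf N\Psi-t\sum_{j=1}^\ell\xi_{n-j}\,\mathsf N^2\Psi\Big](X_{n-\ell})+O(\ell^2t^2\varrho^{-3}).$$

The conditional mean of Eq. (21) is therefore

$$a\tilde\lambda+\tfrac12t^2\Big(\Gamma_0+2\sum_{j\ge1}\Gamma_j-\sigma^2\Big)\mathsf N^2\Psi(X_{n-\ell})+O(\ell^2\vartheta^3).$$

The bracket vanishes by Eq. (8). Now sum over $n$ and divide by the length of the chain. After averaging over the initial direction, the real part of the left side tends to $\Lambda_2$. The imaginary part tends to the mean rotation angle $-\pi aN$. This proves Eq. (17).

*Consequences.* At a fixed frequency with $\gamma>0$, Result 2 gives

$$\lambda=\frac{k^2a\,\sigma^2}{8\gamma}\big[1+O(\epsilon\ln^2\epsilon)\big],\qquad N=\frac{k\sqrt\gamma}\pi\big[1+O(\epsilon^2\ln^2\epsilon)\big]. \tag{22}$$

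For $\gamma<0$ it gives $\lambda\simeq k\sqrt{|\gamma|}$. At a boundary $\gamma=0$,

$$a\lambda\simeq0.289\,(\sigma^2\epsilon^4)^{1/3},\qquad aN\simeq0.160\,(\sigma^2\epsilon^4)^{1/3}.$$

Equation (16) passes smoothly through this point. The sharp boundary of the microcanonical calculation is replaced by a crossover of width $|\gamma|\sim(\sigma^2\epsilon)^{2/3}$.

For weak dispersion the parameters (4) follow from the Neumann series for $G$. In the binary chain let $f=d^2(\Omega_0^2-x)^{-1}-d^2(\Omega_1^2-x)^{-1}$ and $\gamma_0=1+d^2(\Omega_0^2-x)^{-1}-pf$. At fixed $x$ and $p$,

$$\gamma=\gamma_0-\frac{2\Phi}{d^2}(\gamma_0-1)^2+O(\Phi^2),\qquad \sigma^2=p(1-p)f^2\Big[1-\frac{8\Phi}{d^2}(\gamma_0-1)\Big]+O(\Phi^2). \tag{23}$$

At $\Phi=0$, Eqs. (22) and (23) reproduce the DOS and the LE that Ref. [1] obtained inside the band.

## IV. Conclusion

We have calculated the localization length and the DOS of the impurity polaritons with spatial dispersion included and without an effective-medium assumption. At leading order both are determined by the refractive index of the disordered phonon chain. This fixes the position and the width of the impurity band for any interaction between the dipoles. Outside the phonon spectrum one further quantity, the variance $\sigma^2$ of the polarizability, determines the localization length in the band and through its boundary, with a relative error that tends to zero.

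Two questions remain open. Where ${\rm Im}\,\gamma>0$, we have proved convergence only after averaging over a frequency interval, which may be arbitrarily short but is fixed. Inside the phonon spectrum we have not obtained the correction to the leading order. This matters when $|\Phi|$ is comparable to the width of the impurity band or larger. In that case the band overlaps $\Sigma$, and our results give its boundaries and averaged DOS but not the size of its localization length.
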